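\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
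\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Hessenberg schemes over the two-column sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldin and Precup proved that Hessenberg schemes degenerate flatly along the minimal sheet of $\gl_n(\C)$, and conjectured the same for the other sheets. We prove their conjecture, for all Hessenberg functions, over every sheet indexed by a partition with two columns. These sheets consist of the matrices with quadratic minimal polynomial. The result concerns the full scheme structure, embedded components included.

The proof expresses the Hilbert function of a Hessenberg scheme through the invariants of a unipotent group. We show that these invariants deform with the group, using Kawamata's extension theorem for pluricanonical forms and a computation on a Bott--Samelson variety.
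\end{abstract}

\maketitle

\section{Introduction}

Hessenberg varieties \cite{DPS} are subvarieties of the flag variety that depend on a matrix and on a combinatorial parameter. They include Springer fibers, Peterson varieties and permutohedral varieties. One way to compare them is to move the matrix and ask whether the resulting family is flat. Outside the regular case the fibers are often neither reduced nor equidimensional, so the answer depends on their precise scheme structure.

Let $V=\C^n$, let $\Fl_n$ be the variety of complete flags $V_\bullet$ in $V$, and write $[n]=\{1,\dots,n\}$. A \emph{Hessenberg function} is a non-decreasing map $h\colon[n]\to[n]$ with $h(i)\ge i$. For $\mx\in\gl_n(\C)$, the \emph{Hessenberg scheme}
\[
Y_{\mx,h}=\{V_\bullet\in\Fl_n\mid \mx V_i\subseteq V_{h(i)}\text{ for all }i\}
\]
is the zero scheme of the bundle maps $V_i\to V/V_{h(i)}$ induced by $\mx$. The Lie algebra $\gl_n(\C)$ is the disjoint union of its \emph{sheets} $\fg_\lambda$, indexed by the partitions $\lambda$ of $n$. The nilpotent matrices in $\fg_\lambda$ are those of Jordan type $\lambda$.

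\begin{Question}\label{quest}
For which $\lambda$ do the schemes $Y_{\mx,h}$, $\mx\in\fg_\lambda$, form a flat family for every $h$?
\end{Question}

Over the regular sheet $\fg_{(n)}$ all fibers have the expected dimension and flatness is known; see \cite{ADGH,AFZ,BC}. Goldin and Precup \cite{GP} attached to each matrix $\mx$ a line $\mx_t$ in its sheet, with $\mx_0$ nilpotent, and a family $\varphi_{\mx,h}\colon\cY_{\mx_t,h}\to\Spec\C[t]$ of \emph{matrix} Hessenberg schemes. Their main theorem says that $\varphi_{\mx,h}$ is flat when $\mx$ lies in the minimal sheet $\fg_{(2,1^{n-2})}$. They also proved flatness for $h=(n-1,n,\dots,n)$, and conjectured it in general \cite[Conjecture 3.15]{GP}. Harada, Precup and Robichaux \cite{HPR} have since established one consequence of the conjecture: $\dim Y_{\mx,h}$ is constant on every sheet.

We prove the conjecture for all partitions $(2^k,1^{n-2k})$. The minimal sheet is the case $k=1$.

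\begin{THM}\label{thm.main}
Let $\lambda=(2^k,1^{n-2k})$ with $1\le k\le n/2$, and let $h$ be any Hessenberg function. The Hessenberg schemes $Y_{\mx,h}$ form a flat family over the entire sheet $\fg_\lambda$. Moreover, $\varphi_{\mx,h}\colon\cY_{\mx_t,h}\to\Spec\C[t]$ is flat for every $\mx\in\fg_\lambda$.
\end{THM}

Thus the Hessenberg scheme of any semisimple matrix with two eigenvalues degenerates flatly to that of a square-zero matrix. The two schemes therefore have the same classes in the $K$-theory and cohomology of $\Fl_n$; see Corollary~\ref{cor.classes}. We also obtain an affine version, with no restriction on Jordan type. Let $H_h$ be the space of $n\times n$ matrices $\my$ with $\my_{ij}=0$ for $i>h(j)$.

\begin{THM}\label{thm.quadratic}
For every Hessenberg function $h$, the subscheme of $H_h\times\A^2$ defined by the entries of $\my^2+\alpha\my+\beta\,\mathrm{Id}$ is flat over $\A^2=\Spec\C[\alpha,\beta]$.
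\end{THM}

This is a partial answer to Question~\ref{quest}: we do not treat partitions with three or more columns. Goldin and Precup also show that their family over the minimal sheet is reduced. We extend the flatness assertion only; see Remark~\ref{rem.limits}.

The argument in \cite{GP} computes Gr\"obner bases and associated primes. Ours does neither. We first identify the graded pieces of the coordinate ring of $Y_{\mx,h}$ with the duals of spaces of invariants in an exterior algebra $\bigwedge(V\otimes\C^N)$, where $N$ grows with the degree. An exterior power is a direct summand of a tensor power, and hence of a larger polynomial ring. Flatness therefore follows if every polynomial invariant of a certain unipotent group $\Gamma_0$ deforms along a family of groups $\Gamma_t$. These invariants are the functions on a smooth quasi-affine variety with trivial canonical bundle. We regard them as pluricanonical forms and extend them by a theorem of Kawamata \cite{Ka}, which grew out of Siu's work on plurigenera \cite{Siu}.

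Section~\ref{sec.background} recalls the families and sheets in question. Section~\ref{sec.invariants} translates Hilbert functions into invariants, and Section~\ref{sec.extension} gives a criterion for extending functions from a special fiber. The criterion is verified in Section~\ref{sec.technical}, which contains the main computation. Section~\ref{sec.flat} proves Theorems~\ref{thm.main} and~\ref{thm.quadratic}.

\section{Sheets and families of Hessenberg schemes}\label{sec.background}

\subsection{Families}
If $\mx$ is a matrix of regular functions on a scheme $T$, the vanishing of the maps $V_i\to V/V_{h(i)}$ defines a closed subscheme $Y_{\mx,h}\subseteq\Fl_n\times T$. Its formation commutes with base change.

We recall the matrix version from \cite{GP}. Let $\mathbf z=(z_{ij})$ be a generic $n\times n$ matrix with columns $v_1,\dots,v_n$, and let $\mx_t\in M_n(\C[t])$. Let $\cI\subseteq\C[t,\mathbf z]$ be generated by the minors of size $h(i)+1$ of the matrices
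\[
[\,\mx_tv_1\ \cdots\ \mx_tv_i\ \ v_1\ \cdots\ v_{h(i)}\,],\qquad i\in[n].
\]
Let $\widetilde\cI$ be the saturation of $\cI$ with respect to $\det\mathbf z$, and put $\cY_{\mx_t,h}=\Spec\C[t,\mathbf z]/\widetilde\cI$. The morphism $\varphi_{\mx,h}$ arises when $\mx_t$ is the \emph{sheet line} of $\mx$ \cite[Definition 3.8]{GP}. We use only that this line lies in the sheet containing $\mx$.

\begin{lemma}\label{lem.matrix}
If $Y_{\mx_t,h}$ is flat over $\C[t]$, then so is $\cY_{\mx_t,h}$.
\end{lemma}

\begin{proof}
Invert $\det\mathbf z$ and multiply the displayed matrices by $\mathbf z^{-1}$. Then $\cI$ becomes the ideal of the entries $(\mathbf z^{-1}\mx_t\mathbf z)_{ij}$ with $i>h(j)$. It defines the preimage of $Y_{\mx_t,h}$ under the smooth map $GL_n\times\A^1\to\Fl_n\times\A^1$. The ring $\C[t,\mathbf z]/\widetilde\cI$ embeds in the coordinate ring of this preimage. It is therefore torsion free, hence flat, over $\C[t]$.
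\end{proof}

\subsection{Two-column sheets}
The sheet $\fg_\lambda$ consists of the matrices whose invariant factors have degrees $\lambda_1,\lambda_2,\dots$. It is an irreducible locally closed subvariety of $\gl_n(\C)$.

For integers $a\ge1$ and $b\ge0$, let $V_{a,b}$ be the vector space with basis $P_r,Q_r$ ($r\in[a]$) and $R_s$ ($s\in[b]$). Define $\ms_t\in\End(V_{a,b})$ by
\begin{equation}\label{eq.line}
\ms_tP_r=0,\qquad \ms_tQ_r=P_r+tQ_r,\qquad \ms_tR_s=0.
\end{equation}
Then $\ms_0$ is nilpotent of type $(2^a,1^b)$. For $t\ne0$, the matrix $\ms_t$ is conjugate to $t\ms_1$, which is semisimple with eigenvalues $t$ and $0$ of multiplicities $a$ and $a+b$. Every element of $\fg_{(2^a,1^b)}$ is conjugate to $\ms_t+c\,\mathrm{Id}$ for some $t,c\in\C$.

\section{Hilbert functions and invariants}\label{sec.invariants}

\begin{definition}
An \emph{upper ideal} of size $N$ is a set $I\subseteq\{(i,j)\mid 1\le i<j\le N\}$ such that $(i,j)\in I$ implies $(i',j')\in I$ whenever $1\le i'\le i$ and $j\le j'\le N$. Let $\mx\in\End(V)$. A vector in a representation of $\gl(V\otimes\C^N)$ is \emph{$(\mx,I)$-invariant} if it is killed by
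\begin{equation}\label{eq.operators}
1\otimes E_{ij}\quad(i<j)\qquad\text{and}\qquad \mx\otimes E_{ij}\quad((i,j)\in I).
\end{equation}
\end{definition}

The notion is unchanged if we add a scalar to $\mx$ or multiply $\mx$ by a nonzero scalar. The operators \eqref{eq.operators} are homogeneous for the diagonal torus of $GL_N$, so the weight components of an invariant are invariant.

Let $n\ge2$, and embed $\Fl_n$ in projective space by the Pl\"ucker and Segre embeddings. For $d\ge2$, put $N=d(n-1)$. Let $\nu=(\nu_1\ge\dots\ge\nu_N)$ contain each of $n-1,\dots,1$ exactly $d$ times, and set
\[
I_h=\{(\alpha,\beta)\mid 1\le\alpha<\beta\le N,\ \nu_\alpha\ge h(\nu_\beta)\}.
\]
This is an upper ideal because $h$ is non-decreasing. The next statement holds for every matrix. For $\mx=0$ it is the description of the coordinate ring of $\Fl_n$ given by skew Howe duality \cite{Howe}.

\begin{prop}\label{prop.hilbert}
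Let $\mx\in\gl_n(\C)$. For $d\gg0$, the value at $d$ of the Hilbert polynomial of $Y_{\mx,h}$ is the dimension of the space of $(\mx,I_h)$-invariants of weight $\nu$ in $\bigwedge(V\otimes\C^N)$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_n$ be a basis of $V$, and let $\iota_r$ denote contraction with $e_r^*$. For $\my\in\End(V)$ define
\[
\kappa_\my\colon{\textstyle\bigwedge^jV\otimes\bigwedge^iV\to\bigwedge^{j+1}V\otimes\bigwedge^{i-1}V},\qquad
\omega\otimes\omega'\mapsto\sum_r(\my e_r\wedge\omega)\otimes\iota_r\omega'.
\]
Write $\pi_i$ for the vector of homogeneous coordinates on $\PP(\bigwedge^iV)$. The equations $\kappa_1(\pi_i\otimes\pi_i)=0$ are the Pl\"ucker relations, which define the Grassmannian as a scheme. On a product of Grassmannians, write locally $\pi_i=v_1\wedge\dots\wedge v_i$. Then
\[
\kappa_\my(\pi_j\otimes\pi_i)=\sum_l\pm(\my v_l\wedge\pi_j)\otimes(v_1\wedge\dots\wedge\widehat{v_l}\wedge\dots\wedge v_i),
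\]
whose zero scheme is that of $\my\colon V_i\to V/V_j$. Hence $Y_{\mx,h}$ is defined in $\prod_{i=1}^{n-1}\PP(\bigwedge^iV)$ by the ideal $J$ generated by the components of $\kappa_1(\pi_j\otimes\pi_i)$ for $j\ge i$ and of $\kappa_\mx(\pi_j\otimes\pi_i)$ for $j\ge h(i)$.

For $d\gg0$, the Hilbert polynomial is the dimension of the quotient by $J$ in multidegree $(d,\dots,d)$. The dual of this quotient consists of the tensors in $\bigotimes_{\alpha=1}^N\bigwedge^{\nu_\alpha}V$ that are
\begin{enumerate}
\item symmetric in the factors of equal degree,
\item killed by $\kappa_1$ in the factors $\alpha,\beta$ for all $\alpha<\beta$, and
\item killed by $\kappa_\mx$ in the factors $\alpha,\beta$ for all $(\alpha,\beta)\in I_h$.
\end{enumerate}
The tensor product is the weight $\nu$ subspace of $\bigwedge(V\otimes\C^N)$. On it, $\my\otimes E_{\alpha\beta}$ acts as $\kappa_\my$ in the factors $\alpha,\beta$, up to an overall sign. So (2) and (3) together express $(\mx,I_h)$-invariance.

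Finally, (2) implies (1). If $\nu_\alpha=\nu_{\alpha+1}=i$, a vector of weight $\nu$ killed by $1\otimes E_{\alpha,\alpha+1}$ is fixed by the corresponding subgroup $SL_2\subseteq GL_N$. The element $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of this subgroup exchanges the two factors, with sign $(-1)^{i+i^2}=1$.
\end{proof}

We now move from the exterior algebra to the symmetric algebra. Write
\[
\Sym(V_{a,b}\otimes\C^N)=\C[p,q,y],
\]
where $p$ and $q$ are $a\times N$ matrices of variables and $y$ is a $b\times N$ matrix of variables, corresponding to the basis vectors $P_r$, $Q_r$ and $R_s$. Theorem~\ref{thm.main} will be deduced from the following.

\begin{thm}\label{thm.lift}
Let $I$ be an upper ideal of size $N$, and let $a>N$ and $b\ge0$. Every $(\ms_0,I)$-invariant in $\C[p,q,y]$ is the value at $t=0$ of an $(\ms_t,I)$-invariant in $\C[t,p,q,y]$.
\end{thm}

The operators \eqref{eq.operators} come from the current algebra $\gl_N[z]$, with $z$ acting as $\ms_t$. Letting $t\to0$ makes two evaluation points collide, as in the fusion products of Feigin and Loktev \cite{FL}. We will not need results from that theory.

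\section{Extending functions from the special fiber}\label{sec.extension}

We use the following theorem of Kawamata \cite[Theorem A]{Ka}.

\begin{thm}[Kawamata]\label{thm.kawamata}
Let $W$ be a smooth complex projective variety and $W_0\subset W$ a smooth prime divisor. Suppose that $K_W+W_0$ is linearly equivalent to the sum of an ample divisor and an effective divisor whose support does not contain $W_0$. Then for all $m\ge2$ the restriction map
\[
H^0(W,m(K_W+W_0))\to H^0(W_0,mK_{W_0})
\]
is surjective.
\end{thm}

By a \emph{divisorial valuation} of a function field we mean the order of vanishing $v$ along a prime divisor of a smooth model. We write $\ord_v\Omega$ for the order of a rational top-degree form $\Omega$ along that divisor.

\begin{prop}\label{prop.criterion}
Let $X$ be a smooth open subset of an irreducible affine variety $S$, with a nowhere vanishing top-degree form $\Omega$. Let $t\in\cO(X)$ define a smooth irreducible divisor $X_0$ of positive dimension, and let $\Omega_0$ be the residue of $\Omega/t$ on $X_0$. Assume the following.
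\begin{itemize}
\item[$(*)$] Every divisorial valuation $v$ of $\C(X_0)$ that is nonnegative on $\cO(S)|_{X_0}$ and satisfies $\ord_v\Omega_0\le0$ has a center on $X_0$.
\end{itemize}
Then $\cO(X)\to\cO(X_0)$ is surjective.
\end{prop}

\begin{proof}
Embed $S$ as a closed subvariety of affine space, and let $\overline S$ be its projective closure. Choose a projective resolution $\rho\colon W\to\overline S$ that is an isomorphism over $X$ and such that the closure $W_0$ of $X_0$ is smooth. Let $H$ be the pullback to $W$ of the hyperplane at infinity. It is disjoint from $X$.

By $(*)$, a prime divisor of $W_0$ disjoint from $X_0$ either lies in $H$ or is a zero of $\Omega_0$. So for $e\gg0$ the divisor
\begin{equation}\label{eq.boundary}
\dv(\Omega_0)+eH|_{W_0}
\end{equation}
is effective and contains every prime divisor disjoint from $X_0$.

Fix an ample divisor $D$ on $W$. For $e\gg0$ the sheaf $\rho_*\cO_W(K_W+W_0-D)\otimes\cO(e)$ is globally generated, so it has a section that is nonzero at a point of $X_0$. Thus $K_W+W_0+eH$ is linearly equivalent to $D$ plus an effective divisor not containing $W_0$. Fix $e$ with both properties.

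Let $\psi\colon W'\to W$ be the double cover branched along a general member of the base point free system $|2eH|$. By Bertini's theorem, $W'$ and $W_0'=\psi^{-1}(W_0)$ are smooth. They are irreducible since the branch divisor meets $W_0$. As $K_{W'}+W_0'=\psi^*(K_W+W_0+eH)$, Theorem~\ref{thm.kawamata} applies to $(W',W'_0)$. Taking the summand $\cO_W$ of $\psi_*\cO_{W'}$, we find that
\[
H^0(W,m(K_W+W_0+eH))\to H^0(W_0,m(K_{W_0}+eH|_{W_0}))
\]
is surjective for $m\ge2$.

Let $g\in\cO(X_0)$. By the property of \eqref{eq.boundary}, the form $g\,\Omega_0^{\otimes m}$ belongs to the target for $m\gg0$. A preimage restricts on $X$ to $G\cdot(\Omega/t)^{\otimes m}$ for some $G\in\cO(X)$, and $G|_{X_0}=g$.
\end{proof}

\section{Technical lemmas}\label{sec.technical}

Fix $N,I,a,b$ as in Theorem~\ref{thm.lift}, and put
\[
M=a+b,\qquad \cD=([M]\times[N])\setminus I.
\]
We view $\cD$ as a set of matrix positions. It is closed under moving down or left, and it contains $(l,l)$ for $l\in[N]$. Let $c_j$ be the number of elements of $I$ in column $j$, so that $(c_j+1,j)$ is the top position of $\cD$ in that column. Let $(i,r_i)$ be the last position of $\cD$ in row $i$. The sequence $c_j$ is non-decreasing, and $r_i=N$ for $i\ge N$.

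\subsection{The quotient $X$ and its volume form}
Let $U\subset GL_N$ be the group of upper unitriangular matrices. Let $\mathfrak i$ be the space of $N\times N$ matrices supported on $I$. It is a two-sided ideal in the algebra of upper triangular matrices. Adjoin a scalar $\epsilon$ with $\epsilon^2=t\epsilon$. The matrices $u+\epsilon\eta$, with $u\in U$ and $\eta\in\mathfrak i$, form a unipotent group scheme $\Gamma$ over $\A^1=\Spec\C[t]$. It acts on $\Spec\C[t,p,q,y]$ by multiplying $p+\epsilon q$ on the right and sending $y$ to $yu$. Explicitly,
\begin{equation}\label{eq.action}
(p,q,y)\cdot(u+\epsilon\eta)=\bigl(pu,\ qu+(p+tq)\eta,\ yu\bigr).
\end{equation}
Note that $p+tq$ is sent to $(p+tq)(u+t\eta)$.

The vector fields of this action are the operators \eqref{eq.operators} for $\mx=\ms_t$. Hence
\[
A=\C[t,p,q,y]^\Gamma
\]
is the ring of $(\ms_t,I)$-invariants. Likewise, the $(\ms_0,I)$-invariants are the invariants of the fiber $\Gamma_0$.

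We need three kinds of elements of $A$. Writing subscripts for columns, set $\mathbf u_j=(p_j,q_j,y_j)$ and $\mathbf u'_j=(0,p_j+tq_j,0)$, vectors with $2a+b$ coordinates. Let $\cF$ be the span of the following polynomials:
\begin{enumerate}
\item[(F1)] the coordinates of $\mathbf u_1\wedge\dots\wedge\mathbf u_j\wedge\mathbf u'_1\wedge\dots\wedge\mathbf u'_i$, for $j\in[N]$ and $c_j\le i\le N$;
\item[(F2)] the $j\times j$ minors in the first $j$ columns of $\left(\begin{smallmatrix}p\\y\end{smallmatrix}\right)$, for $j\in[N]$;
\item[(F3)] $t^{-1}\bigl(\Delta(p+tq)-\Delta(p)\bigr)$, where $\Delta$ is any maximal minor.
\end{enumerate}
These are invariant. For (F1), observe that \eqref{eq.action} adds to $\mathbf u_l$ a combination of $\mathbf u_1,\dots,\mathbf u_{l-1}$ and $\mathbf u'_1,\dots,\mathbf u'_{c_l}$, and adds to $\mathbf u'_l$ a combination of $\mathbf u'_1,\dots,\mathbf u'_{l-1}$. For (F2) and (F3), use that $u$ and $u+t\eta$ are unitriangular. The group $GL_a$ acts on $p$ and $q$ by simultaneous left multiplication. This action commutes with $\Gamma$ and preserves the finite-dimensional space $\cF$.

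Let $E\subset\Spec\C[t,p,q,y]$ be the open set where $p$ and $p+tq$ both have rank $N$.

\begin{lemma}\label{lem.quotient}
There are a finitely generated subalgebra $A'\subseteq A$ containing $t$ and $\cF$, and an open subset $X$ of $S=\Spec A'$, with the following properties.
\begin{enumerate}
\item $E\to X$ is a Zariski locally trivial principal $\Gamma$-bundle. In particular, $X$ is smooth over $\A^1$, and its fiber $X_0=E_0/\Gamma_0$ over $0$ is irreducible.
\item $\cO(X)=A$.
\item $X$ has a nowhere vanishing top-degree form $\Omega$ such that $dt\,dp\,dq\,dy=\Omega\wedge du\,d\eta$ in each local trivialization.
\end{enumerate}
\end{lemma}

\begin{proof}
For a constant $N\times a$ matrix $\ell$, let $f_\ell\in A$ be the product of the leading principal minors of $\ell p$ and of $\ell(p+tq)$. The sets $E_\ell=\{f_\ell\ne0\}$ cover $E$, and finitely many suffice.

On $E_\ell$ the leading principal minors of $\ell(p+\epsilon q)$ are units. This matrix therefore factors uniquely as a lower triangular matrix times $(1+\epsilon\zeta)u$, with $\zeta$ strictly upper triangular and $u\in U$. Let $\zeta'$ be obtained from $\zeta$ by setting the entries in $I$ to zero. Then
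\[
(1+\epsilon\zeta)u=(1+\epsilon\zeta')\gamma,\qquad
\gamma=\bigl(1+\epsilon(1+t\zeta')^{-1}(\zeta-\zeta')\bigr)u\in\Gamma.
\]
This is the only such factorization with $\zeta'$ vanishing on $I$ and $\gamma\in\Gamma$. So $\gamma\colon E_\ell\to\Gamma$ is equivariant, and $E_\ell\cong X_\ell\times_{\A^1}\Gamma$, where $X_\ell=\gamma^{-1}(1)$. It follows that $A[f_\ell^{-1}]=\cO(X_\ell)$ is finitely generated. Choose $A'$ to contain $t$, $\cF$ and the finitely many $f_\ell$, and to satisfy $A'[f_\ell^{-1}]=A[f_\ell^{-1}]$. Then (1) holds for $X=\bigcup_\ell\{f_\ell\ne0\}\subseteq S$.

The complement of $E$ has codimension $a-N+1\ge2$, so $\cO(X)=\cO(E)^\Gamma=A$. Finally, $\Gamma$ acts on $(p,q,y)$ by unipotent linear maps, and on itself from either side by unipotent affine maps. Thus the relative form $dp\,dq\,dy$ is invariant and $du\,d\eta$ is bi-invariant. Their quotient descends to $X$, which gives (3).
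\end{proof}

We write $\Omega_0$ in coordinates. On the open subset of $E_0$ where the leading principal minors of $p$ are nonzero, there is a unique factorization $p=L\tau u$. Here $L$ is a lower unitriangular $a\times N$ matrix, $\tau=\diag(\tau_1,\dots,\tau_N)$ is invertible, and $u\in U$. Extend $L$ to a lower unitriangular $a\times a$ matrix $\widehat L$ by appending standard basis vectors. Every point of this open set is uniquely of the form
\begin{equation}\label{eq.chart}
(p,q,y)=(L\tau,\ \widehat L\xi'\tau,\ \xi''\tau)\cdot(1+\epsilon\eta)u,
\end{equation}
where $\eta\in\mathfrak i$ and $\xi=\left(\begin{smallmatrix}\xi'\\\xi''\end{smallmatrix}\right)$ is an $M\times N$ matrix supported on $\cD$. Indeed, \eqref{eq.chart} says that
\begin{equation}\label{eq.entries}
\begin{pmatrix}\widehat L^{-1}qu^{-1}\\ yu^{-1}\end{pmatrix}_{ij}=
\begin{cases}\xi_{ij}\tau_j&(i,j)\in\cD,\\ \tau_i\eta_{ij}&(i,j)\in I.\end{cases}
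\end{equation}
So $(L,\tau,\xi)$ are coordinates on an open chart of $X_0$.

The Jacobian of $(L,\tau,u)\mapsto p$ is $\pm\prod_l\tau_l^{a+N-2l}$. For fixed $p$, by \eqref{eq.entries}, that of $(\xi,\eta)\mapsto(q,y)$ is $\pm\prod_l\tau_l^{(M-c_l)+(N-r_l)}$. Therefore
\begin{equation}\label{eq.omega}
\Omega_0=\pm\prod_{l=1}^N\tau_l^{n_l}\cdot\frac{d\tau_1\cdots d\tau_N}{\tau_1\cdots\tau_N}\,dL\,d\xi,
\qquad n_l=2a+b+2N-2l+1-c_l-r_l.
\end{equation}

\subsection{A Bott--Samelson compactification}
We compactify the affine space of the $\xi$ by a Bott--Samelson variety, described by configurations of subspaces as in \cite{Mag}. Let $e_1,\dots,e_N$ and $f_1,\dots,f_M$ be the standard bases of the two summands of $\C^N\oplus\C^M$. Fix the subspaces
\[
W_{i,0}=\langle f_1,\dots,f_{i-1}\rangle,\qquad W_{M+1,j}=\langle e_1,\dots,e_j\rangle\oplus\C^M.
\]
Let $Z$ be the variety of tuples $(W_{ij})_{(i,j)\in\cD}$ of subspaces with
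\[
\dim W_{ij}=i+j-1,\qquad W_{i,j-1}\subset W_{ij}\subset W_{i+1,j}.
\]
Choosing the subspaces one at a time, starting from the lower left, exhibits $Z$ as a tower of $\PP^1$-bundles. So $Z$ is smooth and projective. Each bundle has a section $W_{ij}=W_{i+1,j-1}$, and this equation defines a prime divisor $\partial_{ij}\subset Z$.

For $(i,j)\in\cD$ put
\[
w_{ij}(\xi)=(e_1+\xi e_1)\wedge\dots\wedge(e_j+\xi e_j)\wedge f_1\wedge\dots\wedge f_{i-1}.
\]
Up to sign, its nonzero coordinates are the minors of the block of $\xi$ in rows $\ge i$ and columns $\le j$, including the empty minor $1$. When $\xi_{ij}$ varies and the other entries are fixed, the subspace defined by $w_{ij}(\xi)$ runs through the corresponding $\PP^1$, omitting only $W_{i+1,j-1}$. This identifies the affine space of the $\xi$ with $Z^\circ=Z\setminus\bigcup\partial_{ij}$.

Let $F_{ij}$ be the zero divisor of the Pl\"ucker coordinate of $W_{ij}$ at $e_1\wedge\dots\wedge e_j\wedge f_1\wedge\dots\wedge f_{i-1}$. It is disjoint from $Z^\circ$. For a valuation $v$, let $v(F_{ij})$ denote the value of a local equation at the center of $v$. Since Pl\"ucker coordinates have no common zero,
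\begin{equation}\label{eq.poles}
v(F_{ij})=-\min\{v(g)\mid g\text{ a coordinate of }w_{ij}(\xi)\}.
\end{equation}

\begin{lemma}\label{lem.BS}
The following hold on $Z$.
\begin{enumerate}
\item $F_{ij}=\sum_{i'\ge i,\ j'\le j}\partial_{i'j'}$.
\item $\dv(d\xi)=-\sum_{j=1}^NF_{c_j+1,j}-\sum_{i=1}^MF_{i,r_i}$.
\item If $j\le i\le N$, then $\xi_{11}+\dots+\xi_{NN}$ has a pole along $\partial_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The units on $Z^\circ$ are constant, so linearly equivalent divisors supported off $Z^\circ$ are equal. The divisor $F_{ij}$ represents $(\det W_{ij})^{-1}$. Set $F_{i,0}=F_{M+1,j}=0$.

The divisor $\partial_{ij}$ is the zero scheme of $W_{ij}/W_{i,j-1}\to W_{i+1,j}/W_{i+1,j-1}$. Hence
\[
\partial_{ij}=F_{ij}-F_{i,j-1}-F_{i+1,j}+F_{i+1,j-1},
\]
and summing over a block gives (1).

The relative tangent bundle of the step $(i,j)$ is $\Hom(W_{ij}/W_{i,j-1},W_{i+1,j}/W_{ij})$, of class $(F_{ij}-F_{i,j-1})+(F_{ij}-F_{i+1,j})$. The sum of these classes over $\cD$ is $-K_Z$. The first differences telescope along rows and the second along columns, giving (2).

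The connected group of pairs of invertible upper triangular matrices acts on $Z$ and preserves $\partial_{ij}$. On $Z^\circ$ it acts by left and right multiplication, modulo the entries in $I$. The linear functions of $\xi$ with no pole along $\partial_{ij}$ form a subrepresentation. Suppose it contains the trace. The $\xi_{ll}$ have distinct torus weights, so it contains $\xi_{ii}$. It then contains every entry in rows $\ge i$ and columns $\le i$. By \eqref{eq.poles}, $\partial_{ij}$ does not occur in $F_{ii}$, contradicting (1). This proves (3).
\end{proof}

\subsection{The volume form at the boundary}
We can now verify $(*)$. The key point is that the bounds on the poles of $\xi$ supplied by $\cF$ add up to exactly the exponents $n_l$ in \eqref{eq.omega}.

\begin{prop}\label{prop.estimate}
Let $v$ be a divisorial valuation of $\C(X_0)$ that is nonnegative on $\cF|_{X_0}$. If $\ord_v\Omega_0\le0$, then $v$ has a center on $X_0$.
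\end{prop}

\begin{proof}
The spans of the initial columns of $p$ define a morphism from $X_0$ to a partial flag variety of $\C^a$. The entries of $L$ are coordinates on its big cell. The group $GL_a$ acts on $X_0$, preserves $\cF$, and rescales $\Omega_0$ by constants. We may therefore assume that the center of $v$ on the flag variety meets the big cell. Then $\widehat L$ and its inverse have entries in the valuation ring.

Regard $\C(Z)=\C(\xi)$ as a subfield of $\C(X_0)$, and set
\[
m_j=v(\tau_1\cdots\tau_j),\qquad m_0=0,\qquad \phi(i,j)=v(F_{ij}).
\]

\smallskip
\noindent\emph{Step 1: bounds on the poles.}
We evaluate invariants at the point \eqref{eq.chart} with $\eta=0$ and $u=1$. Applying $\diag(\widehat L,\widehat L,1)^{-1}$ does not change the least valuation of the coordinates of a multivector. It takes $\mathbf u_l$ to $\tau_l(e_l+\xi e_l)$ and $\mathbf u'_l$ to $\tau_lf_l$. By \eqref{eq.poles}, the functions (F1) give
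\[
\phi(i+1,j)\le m_i+m_j\qquad(c_j\le i\le N).
\]
In the same way, (F2) gives $m_j\ge0$ for all $j$, and $\phi(a+1,N)\le m_N$ if $b>0$. Also, $\phi(i,N)$ is non-increasing in $i$. Consequently the following integers, one for each column and one for each row of $\cD$, are nonnegative:
\[
\sigma_j=m_{c_j}+m_j-\phi(c_j+1,j),\qquad
\sigma'_i=\begin{cases}
m_{i-1}+m_{r_i}-\phi(i,r_i)&i\le N,\\
2m_N-\phi(i,N)&N<i\le a,\\
m_N-\phi(i,N)&a<i\le M.
\end{cases}
\]
Expand the terms $m_j$ in $\sum\sigma_j+\sum\sigma'_i$. There are $N-r_l$ indices $j$ with $c_j\ge l$, and $N-c_l$ indices $i\le N$ with $r_i\ge l$. So the coefficient of $v(\tau_l)$ is
\[
(N-r_l)+(N-l+1)+(N-l)+(N-c_l)+2(a-N)+b=n_l.
\]

\smallskip
\noindent\emph{Step 2: the order of $\Omega_0$.}
Let $C$ be the center of $v$ on $Z$. Choose \'etale coordinates $\theta_1,\dots,\theta_s$ on $Z$ near the generic point of $C$, the first $\operatorname{codim}C$ of which define $C$. Put
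\[
\delta=1+\ord_v\Bigl(\frac{d\tau_1\cdots d\tau_N}{\tau_1\cdots\tau_N}\,dL\,d\theta_1\cdots d\theta_s\Bigr).
\]
A wedge product of logarithmic differentials has at most a simple pole along any divisor. Hence
\begin{equation}\label{eq.delta}
\delta\ge v(\theta_1)+\dots+v(\theta_s)\ge\operatorname{codim}C.
\end{equation}
By \eqref{eq.omega}, Lemma~\ref{lem.BS}(2) and Step 1,
\begin{equation}\label{eq.key}
\delta+\sum_{j=1}^N\sigma_j+\sum_{i=1}^M\sigma'_i=1+\ord_v\Omega_0\le1.
\end{equation}

\smallskip
\noindent\emph{Step 3: $C$ meets $Z^\circ$.}
Suppose not. By \eqref{eq.delta} and \eqref{eq.key}, all $\sigma_j$ and $\sigma'_i$ vanish, $C$ is a divisor $\partial_{i_0j_0}$, and $v(\theta_1)=1$. Thus $v$ restricts on $\C(Z)$ to the order along $\partial_{i_0j_0}$. By Lemma~\ref{lem.BS}(1), $\phi(i,j)=1$ if $i\le i_0$ and $j\ge j_0$, and $\phi(i,j)=0$ otherwise.

The equation $\sigma'_{N+1}=0$ reads $2m_N=\phi(N+1,N)$. This forces $m_N=0$ and $i_0\le N$. For the minor in the first $N$ rows, (F3) restricts on $X_0$ to
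\[
\tau_1\cdots\tau_N\,(\xi_{11}+\dots+\xi_{NN}).
\]
So the trace has no pole along $\partial_{i_0j_0}$, and $i_0<j_0$ by Lemma~\ref{lem.BS}(3).

For $l<j_0$, the equation $\sigma_l=0$ gives $m_l=0$. For $i_0\le l<N$, the equation $\sigma'_{l+1}=0$ gives $m_l=0$. Hence all $m_l$ vanish. But then $\sigma_{j_0}=-\phi(c_{j_0}+1,j_0)=-1$, a contradiction.

\smallskip
\noindent\emph{Step 4: conclusion.}
By Step 3, all $\phi(i,j)$ vanish. For $l\in[N]$ we get $2m_l\le\sigma_l+\sigma'_{l+1}\le1$, so $m_l=0$. The valuation ring therefore contains the entries of $L$, $\xi$, $\tau$ and $\tau^{-1}$. So $v$ has a center on the chart \eqref{eq.chart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lift}]
An $(\ms_0,I)$-invariant polynomial descends to a regular function on $X_0=E_0/\Gamma_0$. Since $\cF\subseteq\cO(S)$, Proposition~\ref{prop.estimate} verifies $(*)$. By Proposition~\ref{prop.criterion}, the function extends to an element of $\cO(X)=A$. At $t=0$ this element agrees with the given polynomial on the dense set $E_0$, hence everywhere.
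\end{proof}

\section{Flat families over the two-column sheets}\label{sec.flat}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Identify $V$ with $V_{k,n-2k}$. Fix $d\ge2$, and let $N$, $\nu$ and $I=I_h$ be as in Section~\ref{sec.invariants}. Let $\Lambda$ be the weight $\nu$ subspace of $\bigwedge(V\otimes\C^N)$. For $\mx\in\fg_\lambda$, let $K(\mx)\subseteq\Lambda$ be the space of $(\mx,I)$-invariants. We show that $\dim K(\mx)$ is constant.

Put $m=\sum\nu_\alpha$, and choose $m'\ge\max(m,N+1)$. As a representation of $\gl(V\otimes\C^N)$, the space $\bigwedge^m(V\otimes\C^N)$ is a direct summand of $(V\otimes\C^N)^{\otimes m}$. The latter is the component of multidegree $(1^m,0^{m'-m})$ in
\[
\Sym\bigl((V\otimes\C^N)^{\oplus m'}\bigr)=\Sym(V_{a,b}\otimes\C^N),\qquad a=km',\quad b=(n-2k)m'.
\]
Here $a>N$. Given an element of $K(\ms_0)$, include it in this polynomial ring, lift it by Theorem~\ref{thm.lift}, project back to the exterior power, and take the component of weight $\nu$. This shows that evaluation at $0$ maps the module of $(\ms_t,I)$-invariants in $\Lambda[t]$ onto $K(\ms_0)$.

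That module is the kernel of a map of finite free $\C[t]$-modules. It is free, and its rank equals $\dim K(\ms_t)$ for general $t$. For $t\ne0$ we have $\dim K(\ms_t)=\dim K(\ms_1)$, since $\ms_t$ is conjugate to $t\ms_1$. Therefore $\dim K(\ms_0)\le\dim K(\ms_1)$, and the reverse inequality holds by semicontinuity. Every $\mx\in\fg_\lambda$ is conjugate to some $\ms_t+c\,\mathrm{Id}$, so $\dim K(\mx)$ is constant on $\fg_\lambda$.

By Proposition~\ref{prop.hilbert}, all $Y_{\mx,h}$ with $\mx\in\fg_\lambda$ have the same Hilbert polynomial. Since $\fg_\lambda$ is integral, the family is flat \cite[Theorem III.9.9]{Har}. Its base change to any sheet line is flat, and so is $\varphi_{\mx,h}$ by Lemma~\ref{lem.matrix}.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor.classes}
Let $\lambda=(2^k,1^{n-2k})$ and fix $h$. The class of $\cO_{Y_{\mx,h}}$ in $K_0(\Fl_n)$ and the class of $Y_{\mx,h}$ in $H^*(\Fl_n)$ are independent of $\mx\in\fg_\lambda$.
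\end{cor}

\begin{proof}
Both classes are constant in a flat family of closed subschemes over $\A^1$, and both are invariant under the connected group $GL_n$. Apply this to $Y_{\ms_t,h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.quadratic}]
Let $\mathcal Q\subseteq H_h\times\A^1$ be defined by $\my^2=t\my$. Extend $h$ to a Hessenberg function $h'$ on $[2n]$ by setting $h'(i)=2n$ for $i>n$. Consider
\[
\ms_t=\begin{pmatrix}0&\mathrm{Id}\\0&t\,\mathrm{Id}\end{pmatrix}\in\fg_{(2^n)}.
\]
The flags for which $V_n$ is the graph of an $n\times n$ matrix $\my$ form an open subset of $\Fl_{2n}$. There, the condition $\ms_tV_n\subseteq V_n$ is the equation $\my^2=t\my$, and $\ms_t$ acts on $V_n\cong\C^n$ as $\my$. The corresponding open subscheme of $Y_{\ms_t,h'}$ is therefore $(GL_n\times^B\mathcal Q)\times\Fl_n$, where $B$ is the upper triangular Borel subgroup. It is smooth and surjective over $\Fl_n\times\Fl_n$ only when $\mathcal Q$ is smooth, but in all cases it is a Zariski locally trivial bundle over $\Fl_n\times\Fl_n$ with fiber $\mathcal Q$, compatibly with the maps to $\A^1$. By Theorem~\ref{thm.main}, $\mathcal Q$ is flat over $\A^1$.

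Now pull back the family in Theorem~\ref{thm.quadratic} along the faithfully flat map sending $(c,t)$ to the coefficients of $(z-c)(z-c-t)$. After translating $\my$ by $c\,\mathrm{Id}$, we obtain $\A^1\times\mathcal Q$. Flatness follows by descent.
\end{proof}

The nilpotents in the special fiber are essential to these statements.

\begin{example}
Let $\lambda=(2,2)$ and $h=(2,2,4,4)$. Then $Y_{\ms_t,h}$ is a $\PP^1\times\PP^1$-bundle over the scheme of $\ms_t$-stable planes in $\C^4$. For $t\neq0$, that scheme is the disjoint union of a smooth quadric surface and two points.

As above, a chart is given by the $2\times2$ matrices with $\my^2=t\my$. Write $\my=(s+t/2)\,\mathrm{Id}+\my_0$ with $\my_0$ traceless. The equations become
\[
s\,\my_0=0,\qquad s^2-\det\my_0=t^2/4.
\]
At $t=0$, the reduced scheme is the quadric cone $s=\det\my_0=0$, and the nilradical has basis $s,s^2$. The two isolated points have become an embedded point of length two at the vertex.
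\end{example}

\begin{rem}\label{rem.limits}
The family $Y_{\ms_t,h}$ is flat over $\A^1$ and trivial over $\A^1\setminus\{0\}$. It is therefore reduced if and only if the semisimple Hessenberg scheme $Y_{\ms_1,h}$ is reduced. This holds for $k=1$ by \cite{GP2}. Our argument does not decide it for larger $k$.

For the matrix family, the fiber of $\varphi_{\mx,h}$ over $t$ meets $GL_n$ exactly in the preimage of $Y_{\mx_t,h}$. We make no claim about associated primes of the special fiber that contain $\det\mathbf z$.
\end{rem}

\end{document}
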